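\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of the optimal rate \\ of Gaussian approximation
for typical marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klartag recently proved that a typical one-dimensional marginal of an
isotropic, log-concave measure in $\RR^n$ lies within Kolmogorov distance
$C/n$ of the standard Gaussian law. We give a shorter proof, which applies
Esseen's inequality in a Gaussian random direction and then expands a single
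exponential function. It needs no Riesz energies, negative moments or density
estimates. The same argument removes the logarithm from a bound of Bobkov,
Chistyakov and G\"otze for measures satisfying a Poincar\'e inequality.
\end{abstract}

\section{Introduction}

This note gives a short proof of Klartag's sharp form \cite{K} of the central
limit theorem for typical marginals, a subject that goes back to Sudakov
\cite{Sudakov} and to Diaconis and Freedman \cite{DF}. A random vector $X$ in
$\RR^n$ is called \emph{isotropic} when it has mean zero and identity
covariance. It is called \emph{log-concave} when it has a density whose
logarithm is a concave function with values in $[-\infty,\infty)$. Let $\Phi$
be the standard Gaussian distribution function, and for a unit vector
$\theta\in S^{n-1}$ put
$$
 F_\theta(t)=\PP\{X\cdot\theta\leq t\}
 \qquad\text{and}\qquad
 d_\theta=\sup_{t\in\RR}|F_\theta(t)-\Phi(t)|.
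$$
The uniform probability measure on $S^{n-1}$ is denoted by $\sigma_{n-1}$.

\begin{theorem}[Klartag \cite{K}]\label{thm_main}
There is a universal constant $C>0$ such that every isotropic, log-concave
random vector $X$ in $\RR^n$ satisfies
$$
 \left(\int_{S^{n-1}}d_\theta^2\,d\sigma_{n-1}(\theta)\right)^{1/2}
 \leq\frac Cn.
$$
\end{theorem}

In particular, $d_\theta\leq 4C/n$ outside a set of directions of measure at
most $1/16$. The example of the cube shows that the order $1/n$ cannot be
improved; see \cite{BCGexp,K}. Before \cite{K}, this order was known for
independent coordinates with bounded fourth moments (Klartag and Sodin
\cite{KS}) and for unconditional log-concave vectors (Klartag \cite{KUnc}).
In the general log-concave case, the results of Bobkov, Chistyakov and
G\"otze \cite{BCG,BCGpoin,BCGexp} led to it up to logarithmic factors.

\medskip
In \cite{K}, Theorem~\ref{thm_main} is derived from the following
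$L^2$-estimate, in which $p_\theta$ is the density of $X\cdot\theta$ and
$\varphi=\Phi'$.

\begin{theorem}[Klartag \cite{K}]\label{thm_L2}
If $X$ is isotropic and log-concave in $\RR^n$ and $n\geq4$, then
$$
 \int_{S^{n-1}}
 \left(\|F_\theta-\Phi\|_{L^2(\RR)}^2+\|p_\theta-\varphi\|_{L^2(\RR)}^2\right)
 d\sigma_{n-1}(\theta)\leq\frac{C}{n^2}.
$$
\end{theorem}

The two averages are identified there with energy integrals for the kernels
$|x-y|$ and $|x-y|^{-1}$, and each kernel is expanded in powers of
$u=|x-y|^2/(2n)-1$. The singular kernel is the costly one. Its energy formula
is obtained from the distributional Fourier transform of the Riesz kernel.
Its Taylor remainder calls for a negative moment estimate, which is proved by
bounding the densities of three-dimensional marginals and integrating over a
Grassmannian.

\medskip
We prove Theorem~\ref{thm_main} directly. The Kolmogorov distance is
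invariant under scaling, so the random unit vector may be replaced by a
Gaussian vector. The mean square error of the characteristic function at
frequency $t$ is then the integral of the \emph{bounded} kernel
$e^{-t^2(1+u)}$, and Esseen's inequality allows us to ignore all frequencies
beyond order $n$. As a result, pairs $x,y$ that are unusually close are
disposed of by Markov's inequality. The two energy formulas, the negative
moment estimate and the passage from $L^2$ to the supremum norm all become
unnecessary.

\medskip
The ingredients have the following sources. Computing the second moment of a
characteristic function in a Gaussian direction is the method of Diaconis and
Freedman \cite{DF}. Esseen's inequality is averaged over directions in
\cite{KS,BCG,BCGpoin}. The idea of expanding in $u$, together with the
evaluation \eqref{eq_moments} of the terms of order at most three, is taken
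from \cite{K}, which builds on \cite{BCGexp}; we include the computation. The
moment inequalities for log-concave measures that we quote in
Section~\ref{sec_lc} are also the ones quoted in \cite{K}.

\medskip
Since the argument never refers to a density, it applies beyond the
log-concave class.

\begin{theorem}\label{thm_poincare}
Let $X$ be an isotropic random vector in $\RR^n$ such that
$\Var f(X)\leq K\,\EE|\nabla f(X)|^2$ for all smooth $f:\RR^n\to\RR$. Then
$$
 \left(\int_{S^{n-1}}d_\theta^2\,d\sigma_{n-1}(\theta)\right)^{1/2}
 \leq\frac{CK}{n}.
$$
\end{theorem}

Under the same hypothesis, \cite[Theorem~1.1]{BCGpoin} bounds the mean of
$d_\theta$ by $CK(\log n)/n$. For isotropic, log-concave vectors $K$ may be
taken to be a universal constant, by the recent solution of the
Kannan-Lov\'asz-Simonovits conjecture (see \cite{BKL,BK}). We make no use of
that result.

\medskip
Theorem~\ref{thm_main} is proved in Sections~\ref{sec_gauss}
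and~\ref{sec_lc}. Section~\ref{sec_more}, which is not needed for it, obtains
Theorems~\ref{thm_L2} and~\ref{thm_poincare} as by-products. The letter $C$
stands for positive universal constants, not necessarily the same at each
occurrence. Double integrals are taken over $\RR^n\times\RR^n$, and
$\|\cdot\|_{\HS}^2$ is the sum of the squares of the entries of a matrix or a
tensor.

\section{Gaussian averages of characteristic functions}\label{sec_gauss}

In this section $n\geq3$, and $X$ is any isotropic random vector in $\RR^n$
with finite moments of all orders. Denote its law by $\mu$ and the standard
Gaussian measure by $\gamma_n$, and put
$$
 \nu=\mu-\gamma_n,\qquad
 \widehat\nu(\xi)=\int_{\RR^n}e^{i x\cdot\xi}\,d\nu(x)\qquad(\xi\in\RR^n).
$$
Let $G$ be a centered Gaussian vector in $\RR^n$ with covariance $\Id/n$.
Then $G/|G|$ has law $\sigma_{n-1}$, and $\EE|G|^{-2}=n/(n-2)\leq3$ because
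$n|G|^2$ has the $\chi_n^2$ distribution. The quantity to be estimated is
$$
 D(t)=\EE\,|\widehat\nu(tG)|^2\qquad\qquad(t>0).
$$

\begin{lemma}\label{lem_esseen}
For every $L>0$,
$$
 \left(\int_{S^{n-1}}d_\theta^2\,d\sigma_{n-1}(\theta)\right)^{1/2}
 \leq\int_0^L\frac{\sqrt{D(t)}}{t}\,dt+\frac7L.
$$
\end{lemma}

\begin{proof}
Recall Esseen's inequality \cite[Section~XVI.3, Lemma~2]{Feller}: if two
centered probability measures on $\RR$ have characteristic functions $f$ and
$g$, and the second has a density bounded by $m$, then their Kolmogorov
distance is at most
$$
 \frac2\pi\int_0^L\frac{|f(t)-g(t)|}{t}\,dt+\frac{24m}{\pi L}.
$$
Apply it to the images of $\mu$ and $\gamma_n$ under $x\mapsto x\cdot\xi$,
where $\xi\neq0$. By scale invariance their Kolmogorov distance is
$d_{\xi/|\xi|}$, and $m=1/(\sqrt{2\pi}|\xi|)$. Thus
$$
 d_{\xi/|\xi|}\leq\int_0^L\frac{|\widehat\nu(t\xi)|}{t}\,dt+\frac4{L|\xi|}.
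$$
Now set $\xi=G$, take $L^2$-norms and use Minkowski's integral inequality.
\end{proof}

Since $\EE e^{itG\cdot(x-y)}=e^{-t^2|x-y|^2/(2n)}$, Fubini's theorem gives
\begin{equation}\label{eq_kernel}
 D(t)=\iint e^{-t^2(1+u)}\,d\nu(x)d\nu(y),
 \qquad\text{where}\quad u=\frac{|x-y|^2}{2n}-1\geq-1.
\end{equation}
Write $T=(\EE X_iX_jX_k)_{i,j,k=1}^n$, and let $\eta$ be the probability
measure $(\mu+\gamma_n)/2$.

\begin{lemma}\label{lem_main}
Suppose that $\varepsilon>0$ satisfies
\begin{equation}\label{eq_hyp}
 \Var(|X|^2)+\|T\|_{\HS}^2\leq n^3\varepsilon^2
 \qquad\text{and}\qquad
 \iint u^8\,d\eta\,d\eta\leq\varepsilon^4.
\end{equation}
Then for all $t>0$,
$$
 D(t)\leq C\min\{1,t^2\}\left(\varepsilon^2e^{-t^2/4}+\varepsilon^4\right).
$$
\end{lemma}

\begin{proof}
Put $s=t^2$ and expand the kernel in \eqref{eq_kernel} as
$$
 e^{-s(1+u)}=e^{-s}\left(1-su+\frac{s^2u^2}{2}-\frac{s^3u^3}{6}\right)+R.
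$$
The measure $\nu$ annihilates polynomials of degree at most two. So a
monomial contributes to an integral against $\nu\otimes\nu$ only if its degree
is at least three in each of $x$ and $y$. There are no such monomials in
$1,u,u^2$, and those in $(2nu)^3=(|x|^2+|y|^2-2x\cdot y-2n)^3$ add up to
$-12|x|^2|y|^2(x\cdot y)-8(x\cdot y)^3$. As $\gamma_n$ is symmetric, it
follows that
\begin{equation}\label{eq_moments}
 \iint u^k\,d\nu\,d\nu=0\quad(k=0,1,2),\qquad
 -\iint u^3\,d\nu\,d\nu
 =\frac{3\bigl|\EE|X|^2X\bigr|^2+2\|T\|_{\HS}^2}{2n^3}.
\end{equation}
Bessel's inequality for the orthonormal system $1,X_1,\ldots,X_n$ gives
$\bigl|\EE|X|^2X\bigr|^2\leq\Var(|X|^2)$, so the last fraction is at most
$2\varepsilon^2$.

If $u\geq-1/2$, then $0\leq R\leq s^4e^{-s/2}u^4$ by Lagrange's form of the
remainder. If $-1\leq u<-1/2$, then
$$
 0\leq R=e^{-s}\sum_{k\geq4}\frac{(s|u|)^k}{k!}\leq1-e^{-s}
 \leq\min\{1,s\}\,(2u)^8.
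$$
We have $|\nu|\leq2\eta$, and $\iint u^4\,d\eta\,d\eta\leq\varepsilon^2$ by
\eqref{eq_hyp} and the Cauchy-Schwarz inequality. Therefore
$$
 D(t)\leq\varepsilon^2s^3e^{-s}+4\iint R\,d\eta\,d\eta
 \leq\varepsilon^2\left(s^3e^{-s}+4s^4e^{-s/2}\right)
 +2^{10}\varepsilon^4\min\{1,s\}.
$$
The expression in parentheses is at most $C\min\{1,s\}e^{-s/4}$.
\end{proof}

\begin{corollary}\label{cor_criterion}
If \eqref{eq_hyp} holds, then
$\bigl(\int_{S^{n-1}}d_\theta^2\,d\sigma_{n-1}(\theta)\bigr)^{1/2}
\leq C\varepsilon$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem_main},
$\sqrt{D(t)}/t\leq C(\varepsilon e^{-t^2/8}+\varepsilon^2)$. Apply
Lemma~\ref{lem_esseen} with $L=1/\varepsilon$.
\end{proof}

\section{Moment bounds for log-concave vectors}\label{sec_lc}

Let $Z$ be an isotropic, log-concave random vector in $\RR^n$. It has finite
moments of all orders, and
\begin{equation}\label{eq_CK}
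 \EE(|Z|^2-n)^2\leq8n,\qquad\qquad
 \sum_{i,j,k=1}^n(\EE Z_iZ_jZ_k)^2\leq4n.
\end{equation}
These are Theorems~1.1 and~1.2 of Chen and Klartag \cite{CK}. With a
non-optimal constant, the first is the thin-shell theorem of Klartag and Lehec
\cite{KLthin}. We also need the equivalence of moments of polynomials
(Bourgain \cite{Bourgain}, Carbery and Wright \cite[Theorem~7]{CW}): for every
real polynomial $P$ of degree at most two,
\begin{equation}\label{eq_CW}
 \EE P(Z)^8\leq C\left(\EE P(Z)^2\right)^4.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Since $d_\theta\leq1$, we may assume that $n\geq3$. By
Corollary~\ref{cor_criterion}, it is enough to verify \eqref{eq_hyp} with
$\varepsilon=C/n$. The first condition is immediate from \eqref{eq_CK}. For
the second, let $Y$ and $Y'$ be independent, each with law $\mu$ or
$\gamma_n$. The vector $Z=(Y-Y')/\sqrt2$ is isotropic, and it is log-concave
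because convolution preserves log-concavity \cite{Prekopa}. By \eqref{eq_CW}
and \eqref{eq_CK},
$$
 \EE\,u(Y,Y')^8=\frac{\EE(|Z|^2-n)^8}{n^8}\leq\frac{C}{n^4}.
$$
The integral $\iint u^8\,d\eta\,d\eta$ is the average of the left-hand side
over the four choices of the laws of $Y$ and $Y'$, so it obeys the same bound.
\end{proof}

\section{Two further consequences}\label{sec_more}

\begin{proof}[Proof of Theorem~\ref{thm_L2}]
Denote the integrand in the theorem by $N(\theta)$. Plancherel's theorem and
the substitution $r=t|G|$ show that, for $\theta=G/|G|$,
$$
 \pi N(\theta)=\int_0^\infty|\widehat\nu(r\theta)|^2(1+r^{-2})\,dr
 \leq M\int_0^\infty|\widehat\nu(tG)|^2(1+t^{-2})\,dt,
$$
where $M=\max\{|G|,|G|^{-1}\}$. The variable $M$ is independent of $\theta$,
and $\EE M^{-1}\geq(\EE M^2)^{-1/2}\geq1/2$. Dividing by $M$ and taking
expectations, we get
$$
 \int_{S^{n-1}}N\,d\sigma_{n-1}\leq\int_0^\infty D(t)(1+t^{-2})\,dt.
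$$
By Lemma~\ref{lem_main} with $\varepsilon=C/n$, the range $t\leq n^2$
contributes at most $C/n^2$. The densities $p_\theta$ and $\varphi$ are
isotropic and log-concave, hence unimodal and bounded by one
\cite[Lemma~5.5]{LV}. Each has total variation at most two, and integration by
parts gives $|\widehat\nu(\xi)|\leq4/|\xi|$. Thus $D(t)\leq48/t^2$, and the
range $t>n^2$ contributes at most $C/n^2$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_poincare}]
Linear test functions show that $K\geq1$. Since $d_\theta\leq1$, we may assume
that $n\geq3$ and $\delta:=K/n\leq1$. We use three standard facts
\cite[Chapter~4]{BGL}: a Poincar\'e inequality implies that all moments are
finite, it passes to product measures with the same constant, and $\gamma_n$
satisfies it with constant one. By Corollary~\ref{cor_criterion}, it suffices
to verify \eqref{eq_hyp} with $\varepsilon=C\delta$.

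For a symmetric matrix $A$, the Poincar\'e inequality gives
$\Var(AX\cdot X)\leq4K\|A\|_{\HS}^2$. In particular $\Var(|X|^2)\leq4Kn$. For
the matrix $T_i=(T_{ijk})_{j,k=1}^n$ we get
$$
 \|T_i\|_{\HS}^2=\EE\left[X_i\,(T_iX\cdot X)\right]
 \leq\sqrt{\Var(T_iX\cdot X)}\leq2\sqrt K\,\|T_i\|_{\HS}.
$$
Hence $\Var(|X|^2)+\|T\|_{\HS}^2\leq8Kn\leq8n^3\delta^2$.

Next, take $Z=(Y-Y')/\sqrt2$ as in Section~\ref{sec_lc} and put
$U=u(Y,Y')=|Z|^2/n-1$. Being a $1$-Lipschitz linear image of $(Y,Y')$, the
vector $Z$ satisfies the Poincar\'e inequality with constant $K$. Applying
this to the function $(|z|^2/n-1)^m$, for $m=1,2,4$, we find that
$$
 \EE U^{2m}\leq(\EE U^m)^2+4m^2\delta\,\EE\left[U^{2m-2}(1+U)\right].
$$
With $a=(\EE U^{2m})^{1/(2m)}$, the last expectation is at most
$a^{2m-2}+a^{2m-1}$. Since $\delta\leq1$, it follows that
$a\leq C(|\EE U^m|^{1/m}+\sqrt\delta)$. Starting from $\EE U=0$ and taking
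$m=1,2,4$ in turn, we obtain $\EE U^8\leq C\delta^4$. Averaging over the laws
of $Y$ and $Y'$ gives the second condition in \eqref{eq_hyp}.
\end{proof}

\end{document}
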